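\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\h}{\mathbb{H}}
\newcommand{\oR}{\overline{\R}}
\newcommand{\oC}{\overline{\C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\LO}{\mathcal{LO}}
\newcommand{\LG}{\mathfrak{L}\mathcal{G}}
\newcommand{\dbar}{\overline{\partial}}
\renewcommand{\d}{\mathrm{d}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

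\title[Asymptotic transforms beyond admissible spaces]{Asymptotic Fourier and Laplace transforms for hyperfunctions beyond admissible spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the sequentially complete locally convex Hausdorff spaces $E$ for which the asymptotic Fourier and Laplace transforms of $E$-valued hyperfunctions exist as isomorphisms. This happens if and only if every $E$-valued holomorphic function on the unit disc factors through the dual of a nuclear Fr\'echet space with $(DN)$. The condition is strictly weaker than Kruse's admissibility. It holds for test functions and for distributions with compact support, and it fails for real analytic functions. For every sequentially complete $E$ we also construct an injective Laplace transform whose values are asymptotic series.
\end{abstract}

\maketitle

\section{Introduction}

Fourier and Laplace transforms turn differential and convolution equations into algebraic ones, but their defining integrals converge only under growth restrictions. An asymptotic transform avoids these restrictions. The given object is modified at infinity until the integral converges, and the possible effects of the modification are factored out of the range. For locally integrable functions with values in a Banach space such a theory was developed by B\"aumer \cite{Ba} and by Lumer and Neubrander \cite{LN}.

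A much larger domain is the space
\[
\cB(A,E):=\cO(\C\setminus A,E)/\cO(\C,E)
\]
of hyperfunctions with values in a locally convex space $E$ and support in a closed set $A\subset\R$. Here the modification consists in subtracting an entire function from a representing function, and the existing models differ in the growth that is required afterwards. Komatsu \cite{Ko} requires exponential type on sectors, and Kunstmann \cite{Ku} works with bounded hyperfunctions. These models are restricted to Banach spaces. Langenbruch \cite{La1,La2} requires exponential decrease of every type on strips and reaches all Fr\'echet spaces.

The most general result so far is due to Kruse \cite{Kr1}, who uses Kawai's Fourier hyperfunctions \cite{Ka}. He shows in \cite[Theorem 7.4]{Kr1} that the asymptotic Laplace transform
\begin{equation}\label{eq:intro}
\cL^{\cB}\colon\cB([a,\infty[,E)\to\LO_{[a,\infty]}(E)/\LO_{\{\infty\}}(E)
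\end{equation}
is a linear isomorphism if $E$ is sequentially complete and \emph{admissible}, which means that certain weighted $E$-valued Cauchy--Riemann equations are solvable. The corresponding result for the Fourier transform is \cite[Theorem 5.6]{Kr1}, and applications to the abstract Cauchy problem are given in \cite{Kr3}.

The solvability of vector-valued Cauchy--Riemann equations is governed by Vogt's condition $(A)$ for spaces with a fundamental sequence of bounded sets, see \cite{Vo,DN,DV}. For ultrabornological PLS-spaces it is governed by $(PA)$, see \cite{DL1,Kr2}. These conditions exclude common spaces such as the test functions $\mathcal{D}(V)$, the distributions $\mathcal{E}'(V)$ with compact support and the real analytic functions $\mathcal{A}(V)$. They do not tell us whether \eqref{eq:intro} holds for those spaces.

We answer this question for all sequentially complete spaces. We say that $E$ has property $(HA)$ if every $F\in\cO(\D,E)$ can be written as $T\circ F_0$ with $F_0\in\cO(\D,X_b')$, $T\in L(X_b',E)$ and a nuclear Fr\'echet space $X$ with $(DN)$ that may depend on $F$. An equivalent elementary formulation is Definition \ref{def:HA}. Our main result, Theorem \ref{thm:main}, states that \eqref{eq:intro} exists as an isomorphism \emph{if and only if} $E$ has $(HA)$, and that the same is true for the asymptotic Fourier transform. Every admissible sequentially complete space has $(HA)$. So do $\mathcal{D}(V)$, $\mathcal{E}'(V)$ and all strict LF-spaces, whereas $\mathcal{A}(V)$ and the duals of power series spaces of finite type do not. Changing the model does not enlarge the class, since each of the growth conditions above leads to the same property $(HA)$.

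Section \ref{sect:notation} fixes the notation and states the results from \cite{Kr1} that we use. In Section \ref{sect:extension} we characterise the spaces in which hyperfunctions extend to infinity. Section \ref{sect:transform} contains the main result and carries Langenbruch's transform over to all sequentially complete spaces with $(HA)$. In Section \ref{sect:arbitrary} we dispense with $(HA)$ by allowing asymptotic series in the range. In Section \ref{sect:admissible} we determine when all of these series come from functions, and we deduce that admissible sequentially complete spaces are strictly admissible. Section \ref{sect:examples} treats the examples.

\section{Notation and Preliminaries}\label{sect:notation}

Throughout, $E$ is a complex locally convex Hausdorff space which is at least locally complete. This means that for every closed disk $B\subset E$, i.e.\ every closed bounded absolutely convex set, its span $E_B$ is a Banach space with unit ball $B$. Sequentially complete spaces are locally complete. We write $\D$ for the unit disc, $\h$ for the upper halfplane, $\d(z,M)$ for the distance from $z$ to $M$, and $s$ for the space of rapidly decreasing scalar sequences. For $(DN)$ and power series spaces we refer to \cite{MV}. A nuclear Fr\'echet space has $(DN)$ if and only if it is isomorphic to a closed subspace of $s$ \cite[Chapter 31]{MV}.

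An $E$-valued function is holomorphic if and only if it is weakly holomorphic, and Taylor expansions and Cauchy's formula are available (see \cite[Section 7]{KM}). Let $B$ be a closed disk, $F\in\cO(U,E)$, and $\overline{D}\subset U$ a closed disc of radius $\rho$ with $F(\partial D)\subset B$. By the bipolar theorem the maximum principle and Cauchy's inequality take the form
\begin{equation}\label{eq:max}
F(\overline{D})\subset B\quad\text{and}\quad c_m\in\rho^{-m}B,
\end{equation}
where the $c_m$ are the Taylor coefficients at the centre. In particular, $F\in\cO(U,E_B)$ if every point of $U$ has a neighbourhood that $F$ maps into a multiple of $B$.

Let $\oR:=\R\cup\{\pm\infty\}$ and $\oC:=\oR+i\R$. For compact $K\subset\oR$ and $n\in\N$ let $U_n(K)$ consist of the points with $\d(z,K\cap\R)<1/n$ and, if $\pm\infty\in K$, of the half-strip $\{\pm\re z>n,\ |\im z|<1/n\}$. We put $S_n(K):=\{|\im z|<n\}\setminus\overline{U_n(K)}$.

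\begin{defn}[\cite{Kr1,La1}]
a) $\cO^{exp}(\oC\setminus K,E)$ consists of all $F\in\cO(\C\setminus K,E)$ such that $e^{-|\re z|/n}F(z)$ is bounded on $S_n(K)$ for every $n$. We set
\[
bv_K(E):=\cO^{exp}(\oC\setminus K,E)/\cO^{exp}(\oC,E).
\]
Using the weights $e^{n|\re z|}$ instead gives the space $\mathcal{H}_{-\infty}(\oC\setminus K,E)$.

b) $\mathcal{E}^{exp}(\oC\setminus K,E)$ consists of all $F\in\mathcal{C}^\infty(\C\setminus K,E)$ such that $e^{-|\re z|/n}\partial^\beta F(z)$ is bounded on $S_n(K)$ for all $n$ and $\beta$. The space $E$ is \emph{admissible} if $\dbar$ is surjective on $\mathcal{E}^{exp}(\oC\setminus K,E)$ for every compact $K\subset\oR$. It is \emph{strictly admissible} if $\dbar$ is also surjective on $\mathcal{C}^\infty(U,E)$ for every open $U\subset\C$.
\end{defn}

Let $K_1\subset K_2$ be compact with $K_2\setminus K_1\subset\R$. Then $S_n(K_1)\setminus S_n(K_2)$ is relatively compact in $\C\setminus K_1$, and therefore
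\begin{equation}\label{eq:intersection}
\cO^{exp}(\oC\setminus K_1,E)=\cO^{exp}(\oC\setminus K_2,E)\cap\cO(\C\setminus K_1,E).
\end{equation}

\begin{defn}[\cite{Kr1}]
For $a\in\R$ let $\LO_{[a,\infty]}(E)$ consist of all holomorphic $f\colon\{\re\zeta>0\}\to E$ such that $e^{-|\zeta|/k+a\re\zeta}f(\zeta)$ is bounded on $\{\re\zeta\geq1/k\}$ for every $k\in\N$. We put
\[
\LO_{\{\infty\}}(E):=\bigcap_{a\in\R}\LO_{[a,\infty]}(E).
\]
Further, $\mathcal{FO}_{\{\pm\infty\}}(E)$ consists of all $f\in\cO(\C\setminus\R,E)$ such that $e^{-|\zeta|/k+k|\im\zeta|}f(\zeta)$ is bounded on $\{|\im\zeta|\geq1/k\}$ for every $k\in\N$.
\end{defn}

\begin{thm}[\cite{Kr1}]\label{thm:known}
Let $E$ be sequentially complete.
\begin{enumerate}
\item[a)] Let $K=[a,\infty]$ with $a\in\R\cup\{\infty\}$. The Laplace transform
\[
\cL(G)(\zeta):=\int_{\partial U_n(K)}G(z)e^{-z\zeta}\,\d z,\quad G\in\cO^{exp}(\oC\setminus K,E),
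\]
taken clockwise, does not depend on $n$ and induces a linear isomorphism $bv_K(E)\to\LO_K(E)$.
\item[b)] Kawai's Fourier transform $\mathcal{F}_{\oR}$ is a linear automorphism of $bv_{\oR}(E)$. It maps $bv_{\{\pm\infty\}}(E)$ onto the set of classes of the functions in $\mathcal{FO}_{\{\pm\infty\}}(E)$.
\item[c)] If $E$ is admissible, then every element of $\cB([a,\infty[,E)$, $a\in\R$, has a representing function in $\cO^{exp}(\oC\setminus[a,\infty],E)$.
\item[d)] If $X$ is a Fr\'echet space with $(DN)$, then $X_b'$ is strictly admissible.
\end{enumerate}
\end{thm}

In \cite{Kr1}, part a) is Theorem 7.2, part c) is Theorem 5.1 and part d) is Theorem 2.4 b). Part b) is Corollary 2.8 together with Theorem 3.7, as used in the proof of Theorem 5.6. By Cauchy's theorem, $\cL(G)$ does not change when $K$ is enlarged.

We also need Arakelian's theorem in the form given in \cite{RR}. A \emph{hole} of a closed set is a bounded component of its complement.

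\begin{thm}\label{thm:arakelian}
Let $M\subset\C$ be closed and without holes, and suppose that for every closed disc $D$ the union of the holes of $M\cup D$ is bounded. Then every function that is continuous on $M$ and holomorphic in its interior is a uniform limit on $M$ of entire functions.
\end{thm}

\section{Extension of hyperfunctions}\label{sect:extension}

In this section $E$ is locally complete. A sequence $x=(x_k)_{k\in\N}$ in $E$ is \emph{rapidly decreasing} if $(k^Nx_k)_k$ is bounded for every $N\in\N$. In that case we put
\[
B_N(x):=\Bigl\{\sum_{k=1}^\infty\lambda_kx_k\;\Big|\;|\lambda_k|\leq(k+1)^N\text{ for all }k\Bigr\}.
\]
These series converge absolutely and uniformly in $E_B$, where $B$ is the closed absolutely convex hull of the vectors $(k+1)^{N+2}x_k$. Thus $B_N(x)$ is a continuous image of a product of closed discs, and so it is a compact disk. We note that $2B_N(x)\subset B_{N+1}(x)$.

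\begin{defn}\label{def:HA}
A rapidly decreasing sequence $x$ \emph{dominates} $F\in\cO(U,E)$ if $F$ maps every compact subset of $U$ into some $B_N(x)$. We call $F$ \emph{dominated} if such a sequence exists. The space $E$ has property $(HA)$ if every $F\in\cO(\D,E)$ is dominated.
\end{defn}

The name indicates a holomorphic variant of Vogt's condition $(A)$. Domination is preserved by composition with holomorphic maps on the right and with continuous linear maps on the left.

\begin{lem}\label{lem:dom}
\begin{enumerate}
\item[a)] Two dominated functions are dominated by a common sequence. Sums of dominated functions are dominated.
\item[b)] Every entire function is dominated.
\item[c)] If $U\subsetneq\C$ is a simply connected domain and $B$ a closed disk, then every $F\in\cO(U,E_B)$ is dominated.
\item[d)] Let $E$ have $(HA)$ and let $U$ be a domain which omits at least two points. Then every $F\in\cO(U,E)$ is dominated.
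\item[e)] If $x$ dominates $F\in\cO(U,E)$, then every point of $U$ has a neighbourhood $D$ on which $F=\sum_kf_kx_k$ with $f_k\in\cO(D)$ and $|f_k|\leq(k+1)^N$ for some $N$ independent of $k$.
\end{enumerate}
\end{lem}

\begin{proof}
a) The sequence $u:=(x_1,y_1,x_2,y_2,\ldots)$ is rapidly decreasing if $x$ and $y$ are, and $B_N(x)+B_N(y)\subset B_N(u)$.

b) Let $H(z)=\sum_{m\geq0}c_mz^m$. We put $x_k:=c_m$ if $k=2^m$, and $x_k:=0$ otherwise. Since $(2^{Nm}c_m)_m$ is bounded for every $N$, the sequence $x$ is rapidly decreasing. For $|z|\leq2^N$ we have $H(z)\in B_N(x)$.

c) By the Riemann mapping theorem we may assume that $U=\D$. Write $F(z)=\sum_{k\geq1}c_kz^{k-1}$ and put $d_k:=(1+\|c_k\|_B)e^{\sqrt{k}}$. Then $x_k:=c_k/d_k$ is rapidly decreasing. As $\limsup d_k^{1/k}\leq1$, the functions $d_kz^{k-1}$ are uniformly bounded on compact subsets of $\D$. Hence $x$ dominates $F$.

d) The universal covering map $\pi\colon\D\to U$ is open and surjective. So every compact subset of $U$ lies in the image of a compact subset of $\D$, and any sequence dominating $F\circ\pi$ dominates $F$.

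e) Suppose that $F$ maps $\{|w-w_0|\leq2\rho\}$ into $B_N(x)$. By \eqref{eq:max} its Taylor coefficients at $w_0$ have the form $(2\rho)^{-m}\sum_k\lambda_{mk}x_k$ with $|\lambda_{mk}|\leq(k+1)^N$. For $|w-w_0|<\rho$ put $f_k(w):=\sum_m\lambda_{mk}(2\rho)^{-m}(w-w_0)^m$. Then $|f_k|\leq(k+1)^{N+1}$, and $F=\sum_kf_kx_k$ by absolute convergence.
\end{proof}

The next proposition shows that Definition \ref{def:HA} agrees with the description of $(HA)$ in the introduction.

\begin{prop}\label{prop:factor}
\begin{enumerate}
\item[a)] Let $x$ be rapidly decreasing. There are a nuclear Fr\'echet space $X$ with $(DN)$ and an injective $T\in L(X_b',E)$ such that every $F\in\cO(U,E)$ dominated by $x$ equals $T\circ F_0$ for some $F_0\in\cO(U,X_b')$.
\item[b)] If $X$ is a nuclear Fr\'echet space with $(DN)$, then $X_b'$ has $(HA)$.
\end{enumerate}
\end{prop}

\begin{proof}
a) The map $T_0\colon s_b'\to E$, $\lambda\mapsto\sum_k\lambda_kx_k$, is continuous because $(p(x_k))_k\in s$ for every continuous seminorm $p$. Let $X\subset s$ be the annihilator of $\ker T_0$. The restriction map $q\colon s_b'\to X_b'$ is a continuous surjection between DFS-spaces and hence open. Its kernel is $\ker T_0$. Thus $T_0=T\circ q$ with an injective $T\in L(X_b',E)$. By Lemma \ref{lem:dom} e) the function $F_0:=T^{-1}\circ F$ is defined and is locally of the form $q\circ(f_k)_k$, where $(f_k)_k$ is a holomorphic $s_b'$-valued function.

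b) We may assume that $X\subset s$. Let $x_k\in X'$ be the $k$th coordinate functional. Then $x$ is rapidly decreasing. Bounded subsets of $X_b'$ are equicontinuous, so each of them lies in some $B_N(x)$ by the Hahn--Banach theorem.
\end{proof}

We will twice use the following version of the classical jump relation for Cauchy integrals.

\begin{lem}\label{lem:jump}
Let $V\subset\C$ be open and bounded by finitely many disjoint piecewise smooth simple curves, which may be unbounded and are positively oriented. Let $W\subset\C$ be open, $\Gamma:=W\cap\partial V$, and $F$ an $E$-valued holomorphic function near $\Gamma$. Let $\kappa\colon W\times\Gamma\to E$ satisfy $\kappa(w,w)=F(w)$ for $w\in\Gamma$.

Suppose that for every open $W_0\Subset W$ there are a closed disk $B$ and $h\in L^1(\Gamma)$ such that $\kappa\colon W_0\times\Gamma\to E_B$ is continuous, holomorphic in the first variable, and satisfies $\|\kappa(z,w)\|_B\leq h(w)$. Then
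\[
C(z):=\frac{1}{2\pi i}\int_\Gamma\frac{\kappa(z,w)}{w-z}\,\d w
\]
is holomorphic on $W\setminus\Gamma$, and $1_VF-C$ extends holomorphically across $\Gamma$.
\end{lem}

\begin{proof}
Locally in $z$, the integral is a Bochner integral in some $E_B$ with an integrable majorant. This gives the first claim.

Let $D\Subset W$ be a small disc centred at a point of $\Gamma$. The integral over $\Gamma\setminus D$ is holomorphic in $D$. For $w\in\Gamma\cap D$ the quotient $(\kappa(z,w)-\kappa(w,w))/(w-z)$ is holomorphic in $z\in D$. By Cauchy's inequality on a slightly larger disc it is bounded by a constant multiple of $h(w)$. Hence, modulo $\cO(D,E)$,
\[
C(z)\equiv\frac{1}{2\pi i}\int_{\Gamma\cap D}\frac{F(w)}{w-z}\,\d w
\equiv\frac{1}{2\pi i}\int_{\partial(V\cap D)}\frac{F(w)}{w-z}\,\d w=1_V(z)F(z).\qedhere
\]
\end{proof}

From now on $A$ is either $[a,\infty[$ with $a\in\R$, or $\R$, and $\overline{A}$ is its closure in $\oR$. Left half-lines are covered by reflection. We introduce two more classes of representing functions.

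Let $\cO^b(\C\setminus A,E)$ consist of the holomorphic functions on $\C\setminus A$ which are bounded on $\{\d(z,A)\geq\varepsilon\}$ for every $\varepsilon>0$. Let $\mathcal{H}^{exp}(\C\setminus A,E)$ be Komatsu's class, read seminorm by seminorm: for every closed sector in $\C\setminus A$ and every continuous seminorm $p$ there are $c,h>0$ such that $p(G(z))\leq ce^{h|z|}$ on the sector. Such a sector has positive distance from $A$, so
\begin{equation}\label{eq:inclusion}
\cO^b(\C\setminus A,E)\subset\cO^{exp}(\oC\setminus\overline{A},E)\cap\mathcal{H}^{exp}(\C\setminus A,E).
\end{equation}

Damping a Cauchy kernel by an entire factor is a classical device. In the next proof the strength of the damping grows with the index $k$, in the spirit of Vogt's use of $(A)$ and $(DN)$.

\begin{prop}\label{prop:sufficient}
If $F\in\cO(\C\setminus A,E)$ is dominated, then $F=G+H$ with $G\in\cO^b(\C\setminus A,E)$ and $H\in\cO(\C,E)$.
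\end{prop}

\begin{proof}
We may assume that $A=[0,\infty[$ or $A=\R$. Let $x$ dominate $F$. For $t\in\{1,2\}$ put
\[
V_t:=\Bigl\{z\in\C\;\Big|\;|\im z|<\frac{t}{1+(\re z)^2}\Bigr\}
\]
if $A=\R$, and intersect this set with $\{\re z>-t\}$ if $A=[0,\infty[$. Then $A\subset V_1$ and $\overline{V}_1\subset V_2$. Let $\Gamma:=\partial V_1$.

(i) We glue the local expansions of Lemma \ref{lem:dom} e) by a locally finite partition of unity on $\Gamma$. This gives continuous functions $f_k\colon\Gamma\to\C$ with
\[
F(w)=\sum_kf_k(w)x_k,\quad|f_k(w)|\leq(k+1)^{v(w)},\quad w\in\Gamma,
\]
where $v\geq0$ is locally bounded. After enlarging $v$ we may assume that it is continuous.

(ii) The closed set $M:=\Gamma\cup(\C\setminus V_2)$ has the complement $V_1\cup(V_2\setminus\overline{V}_1)$, all of whose components are unbounded. Every point $z\notin M$ with $|\re z|>R\geq2$ is joined to infinity by a curve $\xi+ic/(1+\xi^2)$, $|\xi|\geq|\re z|$, which avoids $M\cup\{|z|\leq R\}$. Hence $M$ satisfies the assumptions of Theorem \ref{thm:arakelian}. We approximate the function which equals $v(w)+|w|+1$ on $\Gamma$ and $0$ on $\C\setminus V_2$, and we obtain an entire function $\psi$ with
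\[
\re\psi(w)\geq v(w)+|w|\ \text{ on }\Gamma,\qquad|\psi|\leq1\ \text{ on }\C\setminus V_2.
\]

(iii) For $z\in\C$ and $w\in\Gamma$ we set
\[
\kappa(z,w):=\sum_k(k+1)^{\psi(z)-\psi(w)}f_k(w)x_k.
\]
If $\re\psi(z)\leq N$, then the coefficient of $x_k$ has modulus at most
\[
(k+1)^{N-|w|}\leq2^{-|w|}(k+1)^N.
\]
Since $2^{-|w|}$ is integrable on $\Gamma$ and $\kappa(w,w)=F(w)$, Lemma \ref{lem:jump} applies with $V=V_1$ and $W=\C$. So $G:=1_{V_1}F-C$ extends to an element of $\cO(\C\setminus A,E)$. The function $H:=F-G$ equals $C$ on $V_1\setminus A$, and $C$ is holomorphic on $V_1$. Thus $H$ extends to an entire function.

(iv) For $z\notin V_2$ we have $\kappa(z,w)\in2^{-|w|}B_1(x)$, and hence
\[
G(z)=-C(z)\in\Bigl(\frac{1}{2\pi\,\d(z,\Gamma)}\int_\Gamma2^{-|w|}\,|\d w|\Bigr)B_1(x).
\]
Let $\varepsilon>0$. If $\d(z,A)\geq\varepsilon$ and $|z|$ is large, then $z\notin V_2$ and $\d(z,\Gamma)\geq\varepsilon/2$. The remaining points with $\d(z,A)\geq\varepsilon$ lie in a compact subset of $\C\setminus A$. Therefore $G\in\cO^b(\C\setminus A,E)$.
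\end{proof}

\begin{thm}\label{thm:extension}
Let $E$ be locally complete, let $A=[a,\infty[$ or $A=\R$, and let $\mathcal{G}$ be any one of the spaces
\[
\cO^{exp}(\oC\setminus\overline{A},E),\quad\mathcal{H}_{-\infty}(\oC\setminus\overline{A},E),\quad\cO^b(\C\setminus A,E),\quad\mathcal{H}^{exp}(\C\setminus A,E).
\]
Then every element of $\cB(A,E)$ has a representing function in $\mathcal{G}$ if and only if $E$ has $(HA)$.
\end{thm}

\begin{proof}
Let $E$ have $(HA)$. By Lemma \ref{lem:dom} a) and d) every $F\in\cO(\C\setminus A,E)$ is dominated. Proposition \ref{prop:sufficient} and \eqref{eq:inclusion} settle all cases but the second. For that one we write $e^{z^2}F=G+H$ as in Proposition \ref{prop:sufficient}. Then $e^{-z^2}G\in\mathcal{H}_{-\infty}(\oC\setminus\overline{A},E)$ represents $[F]$.

For the converse we may assume that $A=[0,\infty[$ or $A=\R$. The second and third spaces are contained in the first, so only the first and the last need to be considered. Let $F\in\cO(\D,E)$. With the branch of the square root that maps $\C\setminus[0,\infty[$ onto $\h$ we define
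\[
\Phi(z):=F\bigl(e^{i\sqrt{z}}\bigr),\quad z\in\C\setminus[0,\infty[,
\]
and we put $\Pi:=\{\re z>0,\ 1<\im z<2\}$.

(i) We claim that there are $H\in\cO(\C,E)$ and a closed disk $B$ with $\Phi-H\in\cO(\Pi,E_B)$.

If $\mathcal{G}=\cO^{exp}(\oC\setminus\overline{A},E)$, we write $\Phi=G+H$ with $G\in\mathcal{G}$ and $H$ entire. Since $\Pi\subset S_3(\overline{A})$, the set $\{e^{-\re z}G(z)\mid z\in\Pi\}$ lies in a closed disk $B$. The claim follows from the remark after \eqref{eq:max}.

If $\mathcal{G}=\mathcal{H}^{exp}(\C\setminus A,E)$, we use the logarithm on $\C\setminus[0,\infty[$ with imaginary part in $]0,2\pi[$, and we write $\Phi\circ\log=G+H_1$ with $G\in\mathcal{G}$ and $H_1$ entire. Then $\Phi(z)=G(e^z)+H_1(e^z)$ on $\Pi$. The set $e^\Pi$ lies in a closed sector in $\h$ with vertex $i/2$, and $e^{-|w|^2}G(w)$ is bounded on this sector. So the claim holds with $H:=H_1\circ\exp$.

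(ii) By (i) and Lemma \ref{lem:dom} a)--c), some sequence $x$ dominates $\Phi_{\mid\Pi}$. For $0<\eta<1/(8\pi)$ consider the compact set
\[
L_\eta:=\Bigl\{(\xi+i\eta)^2\;\Big|\;\frac{3}{4\eta}\leq\xi\leq\frac{3}{4\eta}+2\pi\Bigr\}.
\]
Its points have real part $\xi^2-\eta^2>0$ and imaginary part $2\xi\eta\in[\frac32,\frac32+4\pi\eta]$. Hence $L_\eta\subset\Pi$, and $\Phi(L_\eta)\subset B_N(x)$ for some $N$.

As $z$ runs through $L_\eta$, the point $e^{i\sqrt{z}}=e^{-\eta}e^{i\xi}$ runs through the whole circle of radius $e^{-\eta}$. By \eqref{eq:max}, $F$ maps the closed disc of this radius into $B_N(x)$. Since $\eta$ can be arbitrarily small, $x$ dominates $F$.
\end{proof}

\section{Asymptotic Fourier and Laplace transform}\label{sect:transform}

We now combine Theorem \ref{thm:extension} with the transforms of Fourier hyperfunctions. Let
\[
\mathcal{N}(E):=\cO^{exp}(\oC,E)+\mathcal{FO}_{\{\pm\infty\}}(E).
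\]

\begin{thm}\label{thm:main}
Let $E$ be sequentially complete and $a\in\R$. The following are equivalent.
\begin{enumerate}
\item[(i)] $E$ has $(HA)$.
\item[(ii)] There is an injective map
\[
\cL^{\cB}\colon\cB([a,\infty[,E)\to\LO_{[a,\infty]}(E)/\LO_{\{\infty\}}(E)
\]
with $\cL^{\cB}([G])=[\cL(G)]$ for all $G\in\cO^{exp}(\oC\setminus[a,\infty],E)$.
\item[(iii)] There is an injective map
\[
\mathcal{F}^{\cB}\colon\cB(\R,E)\to\cO^{exp}(\oC\setminus\oR,E)/\mathcal{N}(E)
\]
with $\mathcal{F}^{\cB}([G])=[\mathcal{F}_{\oR}([G])]$ for all $G\in\cO^{exp}(\oC\setminus\oR,E)$.
\end{enumerate}
If these conditions hold, then $\cL^{\cB}$ and $\mathcal{F}^{\cB}$ are unique and are linear isomorphisms.
\end{thm}

\begin{proof}
Let $\cB_0(A,E)\subset\cB(A,E)$ be the subspace of the hyperfunctions which have a representing function in $\cO^{exp}(\oC\setminus\overline{A},E)$. By \eqref{eq:intersection} there is a canonical isomorphism
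\[
\cB_0(A,E)\cong bv_{\overline{A}}(E)/bv_{\overline{A}\setminus A}(E).
\]
By Theorem \ref{thm:known} a) and b), the formulas in (ii) and (iii) therefore define linear bijections from $\cB_0(A,E)$ onto the respective quotient spaces. A bijection has no injective extension to a larger domain with the same target. So each of (ii) and (iii) holds if and only if $\cB_0(A,E)=\cB(A,E)$ for the corresponding $A$. By Theorem \ref{thm:extension} this is equivalent to (i).
\end{proof}

\begin{rem}
The one-sided asymptotic Fourier transform of \cite[Theorem 5.2]{Kr1} differs from $\cL^{\cB}$ by a rotation of the variable, so the same characterisation applies to it. The rules for shifts, for operators $P(\partial)$ and for multiplication by $P$, where $P$ is entire of exponential type $0$, also hold under $(HA)$. Their proofs in \cite{Kr1} use admissibility only through Theorem \ref{thm:known} c).
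\end{rem}

We turn to Langenbruch's transform, which was constructed for Fr\'echet spaces in \cite{La1} and compared with $\cL^{\cB}$ for these spaces in \cite[Theorem 8.4]{Kr1}. Let $\LG_{[0,\infty]}(E)$ consist of all $f\in\cO(\C,E)$ such that $e^{-|\zeta|/k}f(\zeta)$ is bounded on $\{\re\zeta\geq-k\}$ for every $k\in\N$. Let $\LG_{\{\infty\}}(E)$ be defined in the same way with the weights $e^{k|\re\zeta|-|\zeta|/k}$.

\begin{cor}
Let $E$ be sequentially complete with $(HA)$. Then the formula $\mathfrak{L}_{\cB}([G]):=[\cL(G)]$ for $G\in\mathcal{H}_{-\infty}(\oC\setminus[0,\infty],E)$ defines a linear isomorphism
\[
\mathfrak{L}_{\cB}\colon\cB([0,\infty[,E)\to\LG_{[0,\infty]}(E)/\LG_{\{\infty\}}(E).
\]
The canonical map $I_0$ from this quotient to $\LO_{[0,\infty]}(E)/\LO_{\{\infty\}}(E)$ is a linear isomorphism, and $I_0\circ\mathfrak{L}_{\cB}=\cL^{\cB}$.
\end{cor}

\begin{proof}
The factor $e^{k|\re\zeta|}$ is bounded on $\{-k\leq\re\zeta\leq1/k\}$. Hence
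\[
\LG_{[0,\infty]}(E)\cap\LO_{\{\infty\}}(E)=\LG_{\{\infty\}}(E),
\]
and $I_0$ is injective. For $z\in\partial U_{2k}([0,\infty])$ and $\re\zeta\geq-k$ we have $|e^{-z\zeta}|\leq e^{k|\re z|+|\zeta|/k}$. So $\cL(G)$ extends to an element of $\LG_{[0,\infty]}(E)$ for every $G\in\mathcal{H}_{-\infty}(\oC\setminus[0,\infty],E)$, and $I_0([\cL(G)])=\cL^{\cB}([G])$.

By Theorem \ref{thm:extension} every hyperfunction has such a representing function $G$, and $\cL^{\cB}$ is bijective by Theorem \ref{thm:main}. Thus $I_0$ is surjective and $\mathfrak{L}_{\cB}=I_0^{-1}\circ\cL^{\cB}$.
\end{proof}

\section{Asymptotic Laplace transform for arbitrary spaces}\label{sect:arbitrary}

If $E$ fails $(HA)$, then the range in \eqref{eq:intro} is too small. We enlarge it by transforming truncations. Lumer and Neubrander \cite[Section 4]{LN} sketched this approach for Banach spaces, where the flabbiness of the sheaf of hyperfunctions provides the truncations. A different way to treat general spaces, based on families of functions with values in the local Banach spaces, was taken for Laplace hyperfunctions in \cite{DL2}.

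We replace flabbiness by a truncation with overlapping supports, which exists for every $E$. It is a linear separation of singularities of the kind studied by Mityagin and Henkin \cite{MH}, and we give a direct proof.

\begin{lem}\label{lem:separation}
Let $E$ be locally complete and $a<b<c$ real numbers. Every $F\in\cO(\C\setminus[a,\infty[,E)$ is a sum $F_1+F_2$, where $F_1\in\cO(\C\setminus[a,c],E)$ tends to $0$ at infinity and $F_2\in\cO(\C\setminus[b,\infty[,E)$.
\end{lem}

\begin{proof}
Let $m:=(b+c)/2$, let $V$ be the open disc with diameter $[a-1,m]$, and put $W:=\C\setminus[b,c]$. Then $\Gamma:=W\cap\partial V=\partial V\setminus\{m\}$. We set
\[
\sigma(z):=\sqrt{z-a}\in\h,\qquad\phi:=\frac{\sigma-i}{\sigma+i},\qquad\omega(z):=\Bigl(\frac{z-b}{z-c}\Bigr)^{1/2},
\]
with the principal branch in $\omega$. The function $\phi$ maps $\C\setminus[a,\infty[$ conformally onto $\D$. The function $\omega$ is holomorphic on $W\cup\{\infty\}$, with $\re\omega>0$ and $\omega(\infty)=1$. On $\Gamma$ we have
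\[
1-|\phi|^2=\frac{4\im\sigma}{|\sigma+i|^2},\qquad2\re\sigma\im\sigma=\im w,\qquad2\re\omega\im\omega=\frac{(b-c)\im w}{|w-c|^2}.
\]
As $w\to m$, we have $|\sigma(w)|\to\sqrt{m-a}$ and $|\im\omega(w)|\to1$. Hence there are $c_1,c_2>0$ such that $-\log|\phi(w)|\geq c_1|\im w|$ and $\re\omega(w)\leq c_2|\im w|$ for $w\in\Gamma$ near $m$. Using compactness on the rest of $\Gamma$, we find $\varepsilon>0$ with $|\phi|\leq e^{-\varepsilon\re\omega}$ on $\Gamma$.

Let $\widetilde{F}:=F\circ\phi^{-1}\in\cO(\D,E)$ and
\[
\kappa(z,w):=\widetilde{F}\bigl(\phi(w)e^{\varepsilon(\omega(w)-\omega(z))}\bigr),\quad z\in W,\ w\in\Gamma.
\]
The argument of $\widetilde{F}$ has modulus at most $e^{-\varepsilon\re\omega(z)}<1$. On each disc of radius less than $1$, $\widetilde{F}$ is bounded and holomorphic with values in some $E_B$. Moreover, $\kappa(w,w)=F(w)$. So Lemma \ref{lem:jump} applies, and $F_1:=1_VF-C$ extends holomorphically to $\C\setminus[a,c]$. It tends to $0$ at infinity because $\kappa$ is bounded for large $|z|$.

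Finally, $F_2:=F-F_1$ equals $C$ on $V\setminus[a,\infty[$, and $C$ is holomorphic on $V\setminus[b,c]$. Thus $F_2$ extends across $[a,b[$.
\end{proof}

For $a\in\R$ we define
\begin{align*}
\widehat{\cB}_a(E)&:=\varprojlim_{n}\;\cB([a,\infty[,E)/\cB([a+n,\infty[,E),\\
\widehat{\LO}_a(E)&:=\varprojlim_{n}\;\LO_{[a,\infty]}(E)/\LO_{[a+n,\infty]}(E).
\end{align*}
The elements of $\widehat{\LO}_a(E)$ are asymptotic series with respect to the scale $e^{-n\zeta}$. Since
\[
\bigcap_n\cB([a+n,\infty[,E)=0\quad\text{and}\quad\bigcap_n\LO_{[a+n,\infty]}(E)=\LO_{\{\infty\}}(E),
\]
we have canonical inclusions
\[
\cB([a,\infty[,E)\subset\widehat{\cB}_a(E),\qquad\LO_{[a,\infty]}(E)/\LO_{\{\infty\}}(E)\subset\widehat{\LO}_a(E).
\]
We say that the elements of this last subspace are \emph{given by a function}.

\begin{thm}\label{thm:arbitrary}
Let $E$ be any sequentially complete space and $a\in\R$.
\begin{enumerate}
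\item[a)] For every real $b>a$ there is a unique linear map
\[
\cB([a,\infty[,E)/\cB([b,\infty[,E)\to\LO_{[a,\infty]}(E)/\LO_{[b,\infty]}(E)
\]
that sends the class of $G$ to the class of $\cL(G)$ for all $G\in\cO^{exp}(\oC\setminus[a,\infty],E)$. This map is an isomorphism.
\item[b)] These maps induce a linear isomorphism $\widehat{\cL}\colon\widehat{\cB}_a(E)\to\widehat{\LO}_a(E)$. In particular, $\widehat{\cL}$ is defined and injective on $\cB([a,\infty[,E)$.
\item[c)] For $f\in\widehat{\cB}_a(E)$, the series $\widehat{\cL}(f)$ is given by a function if and only if $f=[G]$ for some $G\in\cO^{exp}(\oC\setminus[a,\infty],E)$. If $E$ has $(HA)$, then $\widehat{\cL}=\cL^{\cB}$ on $\cB([a,\infty[,E)$.
\end{enumerate}
\end{thm}

\begin{proof}
The canonical map
\[
bv_{[a,\infty]}(E)/bv_{[b,\infty]}(E)\to\cB([a,\infty[,E)/\cB([b,\infty[,E)
\]
is injective by \eqref{eq:intersection} and surjective by Lemma \ref{lem:separation}. Together with Theorem \ref{thm:known} a) this proves a). The isomorphisms for $b=a+n$ commute with the linking maps, which gives b).

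By construction $\widehat{\cL}([G])$ is given by the function $\cL(G)$, and every element of $\LO_{[a,\infty]}(E)$ has the form $\cL(G)$. So c) follows from the injectivity of $\widehat{\cL}$ and Theorem \ref{thm:extension}.
\end{proof}

\section{Admissible spaces}\label{sect:admissible}

Property $(HA)$ concerns one holomorphic function at a time. Admissibility forces the same property for countably many functions at once, and this stronger property characterises the spaces in which every asymptotic series is given by a function.

\begin{thm}\label{thm:admissible}
Let $E$ be sequentially complete and $a\in\R$. The following are equivalent, and they hold if $E$ is admissible.
\begin{enumerate}
\item[(i)] For every sequence $(F_n)$ in $\cO(\D,E)$ there is one rapidly decreasing sequence which dominates all $F_n$.
\item[(ii)] $E$ has $(HA)$, and $\dbar$ is surjective on $\mathcal{C}^\infty(U,E)$ for every open $U\subset\C$.
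\item[(iii)] Every element of $\widehat{\LO}_a(E)$ is given by a function.
\end{enumerate}
In particular, every admissible sequentially complete space is strictly admissible.
\end{thm}

\begin{proof}
We recall that surjectivity of $\dbar$ on $\mathcal{C}^\infty(U,E)$ implies, by a partition of unity, that every $E$-valued additive Cousin problem on $U$ is solvable.

(i)$\Rightarrow$(ii): Clearly $E$ has $(HA)$. Let $g\in\mathcal{C}^\infty(U,E)$ and cover $U$ by countably many discs $D_j\Subset U$. Choose $\chi_j\in\mathcal{C}_c^\infty(U)$ with $\chi_j=1$ on $D_j$. The smooth functions
\[
u_j(z):=-\frac1\pi\int_0^{2\pi}\!\!\int_0^\infty(\chi_jg)(z+re^{i\theta})e^{-i\theta}\,\d r\,\d\theta
\]
satisfy $\dbar u_j=g$ on $D_j$. The differences $u_j-u_l$ are holomorphic on the convex sets $D_j\cap D_l$. By (i) and the Riemann mapping theorem they are all dominated by one sequence.

With $X$ and $T$ from Proposition \ref{prop:factor} a) we get $u_j-u_l=T\circ g_{jl}$, where $g_{jl}\in\cO(D_j\cap D_l,X_b')$. Since $T$ is injective, $(g_{jl})$ is a cocycle. By Theorem \ref{thm:known} d) there are $g_j\in\cO(D_j,X_b')$ with $g_{jl}=g_j-g_l$. The functions $u_j-T\circ g_j$ glue to a solution of $\dbar u=g$ on $U$.

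(ii)$\Rightarrow$(iii): Put $\Omega_n:=\C\setminus[a+n,\infty[$. An element $f\in\widehat{\cB}_a(E)$ is described by functions $F_n\in\cO(\Omega_0,E)$, $n\in\N$, such that $F_m-F_n$ extends to $\Omega_n$ for $m\geq n$. Solving the Cousin problem for the cover $(\Omega_n)$ of $\C$, we find $H_n\in\cO(\Omega_n,E)$ such that $F:=F_n-H_n$ does not depend on $n$. Then $f=[F]\in\cB([a,\infty[,E)$. Now (iii) follows from Theorem \ref{thm:extension} and Theorem \ref{thm:arbitrary}.

For the remaining implications let $J_n:=[a+3n,a+3n+1]$, $n\in\N$, and consider the following Mittag-Leffler property:
\begin{enumerate}
\item[$(*)$] Given $P_n\in\cO(\C\setminus J_n,E)$, there is $P\in\cO(\C\setminus\bigcup_nJ_n,E)$ such that $P-P_n$ extends holomorphically across $J_n$ for every $n$.
\end{enumerate}

Condition (iii) implies $(HA)$ and $(*)$. Indeed, by Theorem \ref{thm:arbitrary} c) every element of $\widehat{\cB}_a(E)$ is then represented by a function in $\cO^{exp}(\oC\setminus[a,\infty],E)$. This gives $(HA)$ by Theorem \ref{thm:extension}. Applied to the element defined by the partial sums of $\sum_n[P_n]$, it gives $(*)$.

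Admissibility also implies $(HA)$ and $(*)$. The first follows from Theorem \ref{thm:known} c) and Theorem \ref{thm:extension}. For the second, choose $\chi_n\in\mathcal{C}_c^\infty(\C)$ equal to $1$ near $J_n$ and supported in $\{\d(z,J_n)<1/n\}$. Every $S_m(\{\infty\})$ meets only finitely many of these supports. Hence $g:=\sum_nP_n\dbar\chi_n$ belongs to $\mathcal{E}^{exp}(\oC\setminus\{\infty\},E)$, and $g=\dbar u$ for some $u\in\mathcal{C}^\infty(\C,E)$. We take $P:=\sum_n\chi_nP_n-u$.

It remains to show that $(HA)$ and $(*)$ imply (i). Let $\phi_n$ map $(\C\cup\{\infty\})\setminus J_n$ conformally onto $\D$ with $\phi_n(\infty)=0$. We apply $(*)$ to $P_n:=\phi_n\cdot(F_n\circ\phi_n)$. The set $\C\setminus\bigcup_nJ_n$ is connected, so some sequence $x$ dominates $P$ by Lemma \ref{lem:dom} d).

Fix $n$ and $0<\rho<1$. For $r\in{]\rho,1[}$ close to $1$, the function $P-P_n$ is holomorphic on and inside the curve $\gamma:=\{|\phi_n|=r\}$. Since $P_n(\infty)=0$, Cauchy's formula with clockwise orientation gives
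\[
P_n(z)=\frac{1}{2\pi i}\int_\gamma\frac{P(w)}{w-z}\,\d w,\quad|\phi_n(z)|=\rho.
\]
So $F_n$ maps the circle of radius $\rho$ into some $B_N(x)$. By \eqref{eq:max}, $x$ dominates $F_n$.
\end{proof}

We do not know whether the conditions (i)--(iii) imply admissibility.

\section{Examples}\label{sect:examples}

By Theorem \ref{thm:admissible}, $(HA)$ holds for all spaces covered by \cite[Theorem 7.4]{Kr1}. It passes to complemented subspaces by definition. It passes to arbitrary products by Theorem \ref{thm:extension}, since representing functions can be chosen coordinatewise. The first example shows that Theorem \ref{thm:main} applies to strictly more spaces than \cite[Theorem 7.4]{Kr1}. In this section $V\subset\R^d$ is open and non-empty.

\begin{exa}
Every strict inductive limit of a strictly increasing sequence of Fr\'echet spaces has $(HA)$ and is not admissible. This applies to $\mathcal{D}(V)$ and to $\C^{(\N)}$. The space $\mathcal{E}'(V)$ also has $(HA)$ and is not admissible.
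\end{exa}

\begin{proof}
Each of these spaces $E$ is complete and is the union of an increasing sequence of proper closed subspaces $E_n$ such that every bounded set lies in some $E_n$. For $\mathcal{E}'(V)$ we take the distributions supported in the $n$th member of a compact exhaustion of $V$.

Let $F\in\cO(\D,E)$. Near $0$ it takes values in some $E_n$. By the identity theorem and the Hahn--Banach theorem it does so on all of $\D$.

If $E_n$ is a Fr\'echet space, then a single closed disk $B$ absorbs the countably many compact sets $F(\{|z|\leq1-1/j\})$. Hence $F\in\cO(\D,E_B)$, and Lemma \ref{lem:dom} c) applies.

If $E=\mathcal{E}'(V)$, then $F=\chi F$ for some $\chi\in\mathcal{D}(V)$. So $F$ factors through the continuous map $\mathcal{S}(\R^d)_b'\to\mathcal{E}'(V)$, $u\mapsto\chi u$. Since $\mathcal{S}(\R^d)\cong s$, Proposition \ref{prop:factor} b) applies.

Finally, choose $y_n\in E\setminus E_n$. A rapidly decreasing sequence $x$ lies in some $E_m$, and then so do all $B_N(x)$. Hence $x$ does not dominate the constant function $y_m$. Thus Theorem \ref{thm:admissible} (i) fails, and $E$ is not admissible.
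\end{proof}

This does not conflict with the fact that there is no flabby theory of $\mathcal{E}'(V)$-valued hyperfunctions \cite{DL1}. Theorem \ref{thm:main} concerns the spaces $\cB(A,E)$ of global boundary values, exactly as in \cite{Kr1}.

The last two examples show that the hypothesis in \cite[Theorem 7.4]{Kr1} cannot simply be omitted. The obstruction is related to Zahariuta's theorem \cite{Za} that operators from a power series space of finite type to one of infinite type are compact.

\begin{exa}
Let $X$ be a closed subspace of $\cO(\D)$. Then $X_b'$ has $(HA)$ if and only if $X$ has $(DN)$. The strong dual of a power series space $\Lambda_0(\alpha)$ of finite type never has $(HA)$.
\end{exa}

\begin{proof}
Sufficiency is Proposition \ref{prop:factor} b). Conversely, let $x$ dominate the holomorphic function $\D\to X_b'$, $z\mapsto\delta_z$. Bounded subsets of $X_b'$ are equicontinuous, so $g\mapsto(x_k(g))_k$ maps $X$ continuously into $s$. For every $r<1$ there is $N$ with
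\[
\sup_{|z|\leq r}|g(z)|\leq\sum_k(k+1)^N|x_k(g)|,\quad g\in X.
\]
Hence $X$ embeds into $s$ and has $(DN)$.

For $\Lambda_0(\alpha)$ choose indices $j_n$ such that $m_n:=\lceil\alpha_{j_n}\rceil$ is strictly increasing. The corresponding coordinates span a complemented subspace isomorphic to the closed span of the monomials $z^{m_n}$ in $\cO(\D)$. This subspace is again a power series space of finite type, so it fails $(DN)$ \cite[Chapter 29]{MV}. Its dual is complemented in $\Lambda_0(\alpha)_b'$ and fails $(HA)$.
\end{proof}

\begin{exa}
The space $\mathcal{A}(V)$ of real analytic functions does not have $(HA)$.
\end{exa}

\begin{proof}
The function $F\colon\h\to\mathcal{A}(V)$, $F(z)(t):=(t_1-z)^{-1}$, is holomorphic. Suppose that it is dominated. We restrict to a segment in $V$ parallel to the first axis. This gives a compact interval $J$ of positive length and a rapidly decreasing sequence $x$ in the DFS-space $\mathcal{A}(J)$ which dominates $z\mapsto(\,\cdot-z)^{-1}$.

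Since $x$ is bounded, the $x_k$ are holomorphic and uniformly bounded on one convex open neighbourhood $U\subset\C$ of $J$. Moreover, $\sup_J|x_k|=O(k^{-N})$ for every $N$. By the two-constants theorem the same estimates hold on every compact subset of $U$. Hence every element of every $B_N(x)$ extends holomorphically to $U$. This is false for $(\,\cdot-z)^{-1}$ with $z\in U\cap\h$.
\end{proof}

So there are hyperfunctions with values in $\mathcal{A}(V)$ that have no extension to infinity in any of the four models of Theorem \ref{thm:extension}. They still have a Laplace transform in the sense of Theorem \ref{thm:arbitrary}, and it determines them uniquely.

\end{document}
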